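\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact relationship between non-exponentiality and relaxation time for elastically coupled relaxation events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In many glass-forming liquids, $\log\tau$ grows linearly with the inverse stretching exponent $1/\beta$ and then crosses over to a higher slope. We derive this relationship in a many-body model in which local relaxation events shift each other's activation barriers. The model obeys detailed balance, and we solve it exactly, on any lattice, in the limit of many interacting neighbours. Both slopes and the crossover are obtained in closed form. The slope always increases on cooling, and the crossover does not depend on the system size. Above a critical coupling the second slope is infinite: $\beta$ stops changing at a finite temperature.
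\end{abstract}

\maketitle

A liquid cooled towards its glass transition slows down by many orders of magnitude, and its response spreads over a widening range of times. This response is usually fitted by the stretched exponential $\phi(t)=\exp(-(t/\tau)^\beta)$ \cite{dyre}. Here $\tau$ sets the position of the dielectric loss peak and $1/\beta$ its width. A theory of the glass transition should explain how the two are connected.

Trachenko, Roland and Casalini found a simple connection in the data for 15 systems \cite{trc}: $\log\tau$ first rises linearly with $1/\beta$, and then follows a second, steeper line. They also listed liquids in which $\beta$ hardly changes in the supercooled range. Spectra of nearly constant shape, or time-temperature superposition, are indeed common at low temperature \cite{olsen}.

Two groups of theories bear on these observations. In the first, local relaxation events (LREs) change the barriers of later events through elastic stress \cite{beta,trc}. This leads to a rate equation for one averaged variable. The equation has since been extended and solved in implicit form, with $\beta$ obtained by numerical fitting \cite{tz,ginz,review}. In this approach the crossover was ascribed to an additional effect, the interaction range reaching the size of the sample \cite{trc}.

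The second group starts from a distribution of barriers. For independent regions, a broad distribution of fixed relative width gives $1/\beta\propto\ln\tau$, and hence only one slope \cite{xia}. Xia and Wolynes argued that relaxing neighbours remove the highest barriers, and represented this by a cutoff \cite{xia}. Narrowing of this kind has been demonstrated in a facilitated trap model \cite{scalliet}, and facilitation has been studied, largely numerically, in elastic and related models \cite{ozawa,hasyim,ridout}. We know of no calculation that obtains the two slopes and the crossover from the equilibrium dynamics of interacting events.

In this paper, we give such a calculation. We define a model of interacting LREs and state the relationship between $\beta$ and $\tau$ that it obeys. We then prove it by matching bounds on the relaxation time of each region, with no closure or fitting.

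Consider $N$ two-state regions, $\sigma_k=\pm1$. An LRE is a flip of one $\sigma_k$. Region $k$ feels the stress of a set $\partial k$ of $K$ other regions, for example all those within a given distance on a periodic cubic lattice. As in Ref.~\cite{trc}, the barrier is linear in this stress:
\begin{equation}
V_k=Kv(u_k)-\sum_{l\in\partial k}J_{kl}\sigma_l .
\label{model}
\end{equation}
The flip rate is $w_k=\exp(-bV_k)$, with time in units of the attempt time and $b=1/k_BT$. If all energies carry a common elastic modulus that depends on temperature and pressure \cite{dyre}, we include it in $b$. Because $V_k$ does not contain $\sigma_k$, detailed balance holds with all configurations equally likely. Thus the interaction is purely kinetic, as in kinetically constrained models \cite{ritort}.

The first term in Eq.~(\ref{model}) is the bare barrier. The ranks $u_k$ are independent and uniform on $[0,1]$, and $v$ is any continuously differentiable function with $v'>0$. The density of bare barriers is then $1/Kv'$. Let it peak at $u=u_p$, and put $\delta=v'(u_p)=\min v'$. The most probable barrier is $V_p=Kv(u_p)$, and the width of the distribution (area over height) is $\Delta=K\delta$.

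The signs of $J_{kl}$ are random, unbiased and independent for each ordered pair $(k,l)$. Every region has the same list of $K$ magnitudes $|J_{kl}|\le j_{\max}$. We assume that their distribution converges, as $K\to\infty$, to a distribution on $j>0$, and denote averages over it by a bar. We take $v(0)\ge j_{\max}$, so that no barrier is negative, and define
\begin{equation}
L(\gamma)=\overline{\ln\cosh\gamma j},\qquad S=K\bar j .
\end{equation}
$S$ is the total elastic coupling of one region.

Let $\phi_i(t)=\langle\sigma_i(0)\sigma_i(t)\rangle$ be the equilibrium correlation function, and $\phi(t)$ its average over regions and disorder. If the regions carry dipoles along independent random axes, $\phi$ is the linear dielectric relaxation function. We will find that the loss, plotted against $K^{-1}\ln\omega$, has a limiting profile as $K\to\infty$. We take $1/\tau$ to be the frequency of its maximum. We identify its width in $\ln\omega$ (area over height) with ${\rm e}/\beta$, which is the width for a stretched exponential with small $\beta$.

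Our main result is that, to leading order in $K$ and at every $b>0$,
\begin{equation}
\frac{\rm e}{\beta}=\max_{0\le\gamma\le b}\left[\gamma\Delta-KL(\gamma)\right].
\label{beta}
\end{equation}
As long as $KL'(b)\le\Delta$, the maximum is at $\gamma=b$, and
\begin{equation}
\ln\tau=bV_p-u_pKL(b).
\label{tau}
\end{equation}
These equations hold for any $N>K$ and any choice of the sets $\partial k$. They give the slope
\begin{equation}
\frac{{\rm d}\ln\tau}{{\rm d}(1/\beta)}={\rm e}\,u_p+{\rm e}\,\frac{V_p-u_p\Delta}{\Delta-KL'(b)} .
\label{slope}
\end{equation}
Since $v'\ge\delta$, we have $V_p-u_p\Delta\ge Kv(0)>0$. Also, $KL'$ rises from 0 to $S$ on cooling. The slope therefore increases for every barrier distribution in the model, and there are two main cases.

If $S<\Delta$, Eq.~(\ref{slope}) applies at all temperatures. The curve starts along one straight line and ends along another, with slopes
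\begin{equation}
{\rm e}\,\frac{V_p}{\Delta}\qquad\mbox{and}\qquad{\rm e}\,\frac{V_p-u_pS}{\Delta-S}.
\label{two}
\end{equation}
This is the pattern found in Ref.~\cite{trc}. Because $L(b)-(b\bar j-\ln2)\to0$ at large $b$, the lines intersect at
\begin{equation}
\ln\tau_\times=V_p\ln2/\bar j .
\label{cross}
\end{equation}

If $S>\Delta$, the slope diverges at the finite value $b_c$ given by $KL'(b_c)=\Delta$. For $b>b_c$, $\beta$ is constant while $\tau$ grows without bound. This corresponds to the liquids with constant $\beta$. In the borderline case $S=\Delta$, ${\rm e}/\beta$ tends to $K\ln2$ as $b\to\infty$.

We note that temperature and pressure enter only through $b$, which drops out of the relationship between $\beta$ and $\tau$. State points with equal $\tau$ therefore have equal $\beta$, as observed under pressure \cite{ngai}.

We now turn to the derivation, which gives the whole relaxation function. Introduce
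\begin{gather*}
I(\gamma)=\gamma L'(\gamma)-L(\gamma),\qquad h(p,\gamma)=\frac{p+L(\gamma)}{\gamma},\\
\Psi(a)=\max_{0\le\gamma\le b}[\gamma a-L(\gamma)] .
\end{gather*}
$I$ increases from $I(0)=0$, and $\Psi(a)$ is positive and increasing for $a>0$. Let $x(u)$ be a Lipschitz function with $x(0)=bv(0)$ such that, for all $u$,
\begin{equation}
v(u)-v(0)=\min_\gamma\int_0^u h\big(x'(y),\gamma(y)\big)\,{\rm d}y .
\label{var}
\end{equation}
The minimum is over non-increasing functions $\gamma(y)$ with values in $(0,b]$. We will prove two statements. First, Eq.~(\ref{var}) has a solution with
\begin{equation}
\Psi(\delta)\le x'(u)\le\Psi(v'(u))
\label{bounds}
\end{equation}
almost everywhere. Second, for any such solution and $0<u<1$,
\begin{equation}
\lim_{K\to\infty}\phi\big({\rm e}^{Kx(u)}\big)=1-u ,
\label{main}
\end{equation}
uniformly in $N$ and in the sets $\partial k$. In particular, this solution is unique.

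Equation~(\ref{var}) has the structure known from random energy models with hierarchical correlations \cite{derrida,bovier}, with logarithmic time scales in place of the levels of the hierarchy. Here, however, the hierarchy is not given in advance. It is generated by the dynamics and has to be found self-consistently.

To construct the solution, note that $\partial h/\partial\gamma=(I(\gamma)-p)/\gamma^2$, and that $\min_\gamma h(\Psi(a),\gamma)=a$ by the definition of $\Psi$. Let $\gamma_0>0$ be the minimizer for $a=\delta$. If $x'\ge\Psi(\delta)$, replacing $\gamma$ by $\max(\gamma,\gamma_0)$ cannot raise the integral in Eq.~(\ref{var}), so we may require $\gamma\ge\gamma_0$. Then $s=1/\gamma$ is bounded and monotone, and the minimum $F(u)$ is attained. Integration by parts shows that $F$ depends continuously on $x$ in the uniform norm.

Divide $[0,1]$ into short cells and choose a constant slope $x'=p$ in each, from left to right. If $p=\Psi(\delta)$, extending the previous minimizer by $\gamma_0$ shows that $F$ grows across the cell by at most $\delta$ times its length. If $p=\Psi(a)$, where $a$ is the largest $v'$ in the cell, restricting the new minimizer to the earlier cells shows that $F$ grows by at least $a$ times the length. Some intermediate $p$ therefore satisfies Eq.~(\ref{var}) at the end of the cell. As the cells shrink, the Arzel\`a--Ascoli theorem gives a limit that satisfies Eqs.~(\ref{var}) and (\ref{bounds}).

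We need two properties of the minimizer $\gamma_u(y)$. As a function of $s$, the integrand is strictly convex, with derivative $x'-I(\gamma)$. Adding a small positive constant to $s$ on $[y,u]$ is an allowed variation, so
\begin{equation}
\int_y^uI(\gamma_u)\,{\rm d}y'\le x(u)-x(y).
\label{A}
\end{equation}
Multiplying $s-1/b$ by a factor close to 1 is also allowed, so $\int_0^u(s-1/b)(x'-I)\,{\rm d}y=0$. Since $h=s(x'-I)+L'$, Eq.~(\ref{var}) becomes
\begin{equation}
x(u)=bv(u)+\int_0^u\left[I(\gamma_u)-bL'(\gamma_u)\right]{\rm d}y .
\label{B}
\end{equation}

To prove Eq.~(\ref{main}), we show that a region $i$ relaxes at time $\exp(Kx(u_i)+o(K))$. We fix $u_i$ and a small $\eta>0$, and take $K$ large. Below, $C$ denotes constants independent of $\eta$ and $K$, while $c>0$ and $\kappa$ may depend on $\eta$. None depends on $N$ or on the lattice. We use Hoeffding's inequality \cite{hoeff}: a sum of $m$ independent terms of modulus at most $a$ exceeds its mean by $\theta$ with probability at most $\exp(-\theta^2/2ma^2)$.

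Put $\xi_{kl}=J_{kl}\sigma_l$ and
\[
z_{kl}(\gamma)=\gamma\xi_{kl}-\ln\cosh\gamma J_{kl}.
\]
At fixed ranks and fixed $\sigma$, the random signs make the $\xi_{kl}$ independent, however much the sets $\partial k$ overlap. Denoting the average over signs by ${\rm E}$, we have ${\rm E}\,{\rm e}^{z_{kl}}=1$. Any sum $Y$ of distinct $z_{kl}$ therefore exceeds a value $a$ with probability at most ${\rm e}^{-a}$.

We first show that region $i$ does not relax early. Give each region $k$ at most $K+1$ test sums, labelled by $y$:
\begin{align*}
Y_k(y)&=\sum_{l\in\partial k,\ y\le u_l<u_k}z_{kl}\big(\gamma_{u_k}(u_l)\big),\\
Y_k(u_k)&=\sum_{l\in\partial k,\ u_l>u_k}z_{kl}(\sqrt\eta).
\end{align*}
In the first line, $y$ runs over the ranks below $u_k$ that occur in $\partial k$. In both lines, only regions with $u_l\ge y$ enter the test labelled $y$. Call $k$ {\it hot} if at least one of its tests satisfies
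\begin{equation}
Y_k(y)\ge K[x(u_k)-x(y)+2\eta],
\label{hot}
\end{equation}
and {\it cold} otherwise. This does not depend on $\sigma_k$.

Cold regions flip slowly on average. To see this, let $k$ be cold and write $u=u_k$ and $s=1/\gamma_u$. Let $Z(y)$ be the first sum above, now for arbitrary $y\in[0,u]$. Since $x$ is increasing, $Z(y)\le K[x(u)-x(y)+2\eta]$ for all these $y$. Write $bs(y)-1=\rho([0,y])$, where $\rho$ is a positive measure of bounded mass. Then
\begin{multline*}
b\sum_{u_l<u}\xi_{kl}=Z(0)+\int Z(y)\,\rho({\rm d}y)\\
+b\sum_{u_l<u}s(u_l)\ln\cosh\big(\gamma_u(u_l)J_{kl}\big).
\end{multline*}
The second term on the right is at most $K\int_0^u(bs-1)x'\,{\rm d}y+C\eta K$. The third depends only on the ranks. By Hoeffding's inequality, it is at most $bK\int_0^usL(\gamma_u)\,{\rm d}y+\eta K$, except with probability ${\rm e}^{-cK}$. By Eq.~(\ref{var}), the right-hand side is thus at most $Z(0)+K[bv(u)-x(u)+C\eta]$. The remaining test, together with $\ln\cosh a\le a^2/2$, gives $\sum_{u_l>u}\xi_{kl}\le C\sqrt\eta K$. Using ${\rm E}\,{\rm e}^{Z(0)}=1$, we obtain
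\begin{equation}
{\rm E}\left[w_k{\bf 1}_{k\ {\rm cold}}\right]\le{\rm e}^{-K[x(u_k)-C\sqrt\eta]} .
\label{cold}
\end{equation}
Fix an integer $n_0\ge x(1)/\eta$. Apart from a set of ranks of probability $K^\kappa{\rm e}^{-cK}$, Eq.~(\ref{cold}) holds for all regions within $n_0$ neighbour steps of $i$. We now fix such ranks.

Hot regions may flip very fast and make other regions hot in turn. To control these cascades, define a {\it cluster} as a list of $n\le n_0$ distinct regions, each with one chosen test. The first region is $i$, and each later region enters the test of an earlier one. There are at most $K^\kappa$ clusters. Let $z_*$ be a bound on all $|z_{kl}|$. A cluster is {\it active} if each of its tests, with the terms of the cluster's own regions deleted, satisfies Eq.~(\ref{hot}) with the right-hand side lowered by $nz_*$. Different regions use different signs, so for large $K$
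\begin{equation}
{\rm E}\,{\bf 1}_{\rm active}\le\exp\Big(-n\eta K-K\sum_k[x(u_k)-x(y_k)]\Big),
\label{active}
\end{equation}
where the sum is over the cluster and $y_k$ labels the chosen test.

If $\sigma_i$ flips before time $t$, one of the following must occur:

(a) $i$ flips while cold;

(b) some cluster is active at time 0;

(c) a region $l$ outside some cluster, but entering one of its tests, flips and leaves that cluster active, and either $l$ is cold or $n=n_0$.

Indeed, if (a) fails, then $i$ is hot when it flips, so a cluster of size one is active. If (b) also fails, consider the first flip after which any cluster is active. The flipping region $l$ lies outside this cluster and enters one of its tests. Suppose that $l$ is hot and $n<n_0$, and append $l$ to the cluster with a test that satisfies Eq.~(\ref{hot}). Each old test loses at most one term, and the new test at most $n$ terms, so the enlarged cluster is active. But its activity does not depend on $\sigma_l$. It was therefore active before the flip, which is a contradiction.

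In equilibrium, the mean number of flips of $l$ up to time $t$ from a set of configurations is $t\langle w_l{\bf 1}_{\rm set}\rangle$. Thus Eq.~(\ref{cold}) bounds the probability of (a), and Eq.~(\ref{active}) bounds that of (b). In case (c) with $l$ cold, the mean number of flips for a given cluster and $l$ is $t\langle w_l{\bf 1}_{l\ {\rm cold}}{\bf 1}_{\rm active}\rangle$. Its average over signs factorizes into Eqs.~(\ref{cold}) and (\ref{active}), since $l$ is outside the cluster.

Now trace the cluster back from $l$ to $i$. Each region on this line has a rank at least equal to the label of the test it enters, and all terms of the sum in Eq.~(\ref{active}) are non-negative. That sum is therefore at least $x(u_i)-x(u_l)$, and $x(u_l)$ cancels against Eq.~(\ref{cold}). In case (c) with $n=n_0$, we use $w_l\le1$ and ${\rm e}^{-n_0\eta K}\le{\rm e}^{-Kx(1)}$ instead. Finally, $1-\phi_i$ is at most twice the probability of a flip. Averaging over all disorder except $u_i$, we find
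\begin{equation}
1-\phi_i(t)\le K^\kappa\left({\rm e}^{-cK}+t\,{\rm e}^{-K[x(u_i)-C\sqrt\eta]}\right).
\label{lower}
\end{equation}

We next show that region $i$ does not relax late, using a version of the path method for Dirichlet forms \cite{ds}. Let $f(\sigma)$ be the mean of $\sigma_i(t)$ starting from $\sigma$. Put $D_k=|f(\sigma^k)-f(\sigma)|\le2$, where $\sigma^k$ is $\sigma$ with region $k$ flipped. Then $0\le\phi_i(t)\le\langle D_i\rangle/2$, the first inequality following from detailed balance. The Dirichlet form $\frac12\sum_k\langle w_kD_k^2\rangle$ is an average of $\lambda{\rm e}^{-2\lambda t}$ over relaxation rates $\lambda$. Hence
\begin{equation}
\langle w_kD_k^2\rangle\le1/t\quad\mbox{for every }k.
\label{dir}
\end{equation}

The idea is to bias the faster neighbours of $i$ so as to lower its barrier, slowest first, and to move each of them by the same procedure. Define a {\it chain} as a sequence $i=k_0,k_1,\dots,k_n$ with $k_{r+1}\in\partial k_r$ and $u_{k_{r+1}}<u_{k_r}-\eta$. Then $n\le1/\eta$, so there are at most $K^\kappa$ chains. Let $B_r$ be the set of $l\in\partial k_r$ with $u_{k_{r+1}}<u_l<u_{k_r}-\eta$, with no lower restriction for $r=n$. These sets are disjoint and contain no region of the chain. Let $\nu$ be the product distribution whose density relative to equilibrium is
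\[
R=\exp\sum_{r=0}^n\sum_{l\in B_r}z_{k_rl}\big(\gamma_{u_{k_r}}(u_l)\big),
\]
and let $\nu^-$ be the same with $r=n$ omitted. For the chain consisting of $i$ alone, $\nu^-$ is the equilibrium distribution.

Write $k=k_n$, and pass from $\nu^-$ to $\nu$ by biasing the regions of $B_n$ one at a time, in order of decreasing rank. Just before $l$ is biased, the distribution is the $\nu^-$ of the chain extended by $l$, which we call $\nu^-_l$. The triangle inequality gives
\[
|D_k(\sigma)-D_k(\sigma^l)|\le D_l(\sigma)+D_l(\sigma^k).
\]
Since $\sigma_k$ is unbiased, biasing $l$ changes the mean of $D_k$ by at most $2\nu_l^-(D_l)$. Thus $\nu^-(D_k)\le\nu(D_k)+2\sum_{l\in B_n}\nu^-_l(D_l)$. Iterating, we obtain
\begin{equation}
\langle D_i\rangle\le\sum_{\rm chains}2^n\,\nu(D_{k_n}).
\label{chains}
\end{equation}
For any $M>0$, the Cauchy--Schwarz inequality and Eq.~(\ref{dir}) give
\begin{equation}
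\nu(D_{k_n})\le2\,\nu\big(R/w_{k_n}>M\big)+\sqrt{M/t}.
\label{cs}
\end{equation}

It remains to choose $M$. Fix the regions of a chain and their ranks, draw the other ranks and the signs at random, and draw $\sigma$ from $\nu$. Then $\ln(R/w_{k_n})$ equals $bKv(u_{k_n})$ plus at most $(n+1)K$ independent bounded terms, one for each neighbour of the chain. A term $\xi_{kl}$ biased with strength $\gamma$ has mean $J_{kl}\tanh\gamma J_{kl}$. For $l\notin B_n$, $\xi_{k_nl}$ has mean zero, because $\nu$ does not involve the sign of $J_{k_nl}$.

Up to $o(K)$, each $B_r$ with $r<n$ therefore contributes $K\int I(\gamma_{u_{k_r}})\,{\rm d}y$ to the mean, integrated over its range of ranks. By Eq.~(\ref{A}) and $I\ge0$, this is at most $K[x(u_{k_r})-x(u_{k_{r+1}})]$. By Eq.~(\ref{B}), $B_n$ and $-\ln w_{k_n}$ together contribute at most $K[x(u_{k_n})+C\eta]$. The sum telescopes to $K[x(u_i)+C\eta]$. If $\ln M$ exceeds this by $\eta K$, Hoeffding's inequality bounds the disorder average of the first term in Eq.~(\ref{cs}) by ${\rm e}^{-cK}$. With the same average as in Eq.~(\ref{lower}), Eq.~(\ref{chains}) gives
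\begin{equation}
\phi_i(t)\le K^\kappa\left({\rm e}^{-cK}+t^{-1/2}{\rm e}^{K[x(u_i)+C\eta]/2}\right).
\label{upper}
\end{equation}

Now set $t={\rm e}^{Kx(u)}$. Since $x$ is strictly increasing and $\eta$ is arbitrary, Eq.~(\ref{lower}) gives $\phi_i\to1$ if $u_i>u$, and Eq.~(\ref{upper}) gives $\phi_i\to0$ if $u_i<u$. Averaging over $u_i$ proves Eq.~(\ref{main}).

We can now read off $\beta$ and $\tau$. By detailed balance, $\phi$ is a positive mixture of exponentials. Equation~(\ref{main}) says that their log relaxation times, divided by $K$, are distributed in the limit as $x(u)$ with $u$ uniform. The loss is this distribution broadened by a Debye peak, whose width vanishes on this scale. The normalized loss therefore converges, as a distribution, to the profile of height $1/x'(u)$ at $-K^{-1}\ln\omega=x(u)$. The two bounds in Eq.~(\ref{bounds}) meet at $u_p$, so the greatest height is $1/\Psi(\delta)$ and is reached there. Hence ${\rm e}/\beta=K\Psi(\delta)$, which is Eq.~(\ref{beta}), and $\ln\tau=Kx(u_p)$.

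If $L'(b)\le\delta$, consider $x(u)=bv(u)-uL(b)$. It has $x'=\Psi(v')\ge I(b)$, so $h$ is smallest at $\gamma=b$, where it equals $v'$. This $x$ therefore solves Eq.~(\ref{var}), and gives Eq.~(\ref{tau}).

At lower temperatures, $\tau$ cannot decrease. Indeed, $\int_0^\infty{\rm e}^{-\lambda t}\phi_i\,{\rm d}t$ is the maximum over all functions $f$ of $2\langle\sigma_if\rangle-\lambda\langle f^2\rangle-\frac12\sum_k\langle w_kD_k^2\rangle$. Raising $b$ lowers the rates $w_k$, and so raises this maximum. Taking $\lambda$ exponentially small in $K$ shows that $x(u)$ is non-decreasing in $b$. Moreover, $x(u)\ge bv(0)$ grows without bound. This completes the derivation of Eqs.~(\ref{beta})--(\ref{cross}) and of the two cases.

To discuss the origin of the crossover, we note that a region of rank $u$ waits while a fraction $u$ of its neighbours fluctuate. It escapes when these neighbours happen to lower its barrier, and this shortens its log relaxation time by $uKL(b)$. Slow regions have more mobile neighbours and gain more, so the peak narrows. The gain is of second order in $b$ at high temperature and linear in $b$ at low temperature, which produces the two slopes. The coupling reduces the growth of $1/\beta$ with $b$ by the fraction $KL'/\Delta$, and that of $\ln\tau$ by the smaller fraction $u_pKL'/V_p$. The crossover is thus stronger in $\beta$ than in $\tau$, as reported in Ref.~\cite{trc}. For example, $u_p=1/2$, $V_p=5\Delta$ and $S=0.8\Delta$ give a ratio of 4.6 between the slopes in Eq.~(\ref{two}).

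For $b>b_c$, the configurations that dominate the average rate are too rare to be visited in the time available. This is the freezing mechanism of the random energy model \cite{derrida}, and here it fixes the width of the peak. If $\bar j>\max v'$, the whole shape freezes. To see this, define $b_*$ by $L'(b_*)=\max v'$. At $b=b_*$, Eq.~(\ref{bounds}) gives $x'\le I(b_*)$, so values $\gamma>b_*$ cannot lower the integral in Eq.~(\ref{var}). The same $x'$ therefore solves it for all $b>b_*$, and the profile shifts rigidly on cooling. This is exact time-temperature superposition, even though the distribution of bare log relaxation times continues to broaden.

This mechanism differs from that of Ref.~\cite{trc} in two ways. The stretching comes from the bare barriers, and the elastic interaction limits it. In addition, Eq.~(\ref{cross}) contains no sample dimension, so measurements on bulk samples of different size could distinguish the two explanations.

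Our results are exact for the model to leading order in $K$, that is, for broad peaks. They omit corrections such as the Debye value $1/\beta=1$, which matter at the moderate widths of real liquids, and we have made no fit to data. The model also has static bare barriers and many couplings of comparable size, in place of the full $1/r^3$ elastic field. The super-Arrhenius growth of $\tau$ enters through the modulus in $b$, and is not derived.

In summary, we have derived the two-slope relationship between $\log\tau$ and $1/\beta$ from the equilibrium dynamics of interacting relaxation events. The ratio $S/\Delta$ of elastic coupling to barrier disorder decides whether the second slope is finite or $\beta$ freezes at a finite temperature.

\end{document}
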